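\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\icv}{\preceq_{icv}}
\newcommand{\cvx}{\preceq_{cvx}}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}

\title{\bf Convex ordering of one-dimensional SDEs by time reversal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jourdain and Pag\`es showed that two one-dimensional Brownian diffusions with ordered Lipschitz coefficients have marginals in convex order when they share an affine drift, and in increasing convex order when one of the drifts is convex. The diffusion coefficients need not be convex, and the comparison extends to directionally convex functionals of the path. We give a short proof of these results under the same assumptions. It compares both diffusions with a single independent diffusion which runs backward in time from the strike of a call payoff. It\^o's formula and Gronwall's lemma then give the marginal ordering directly, without approximating the equations or their coefficients. Propagation of convexity follows as a corollary, and the functional ordering follows from the Markov property.
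\end{abstract}

\section{Introduction}

This paper deals with the convex ordering of the solutions to
\[
dX_t=b(t,X_t)\,dt+\sigma(t,X_t)\,dW_t,\qquad dY_t=\beta(t,Y_t)\,dt+\vartheta(t,Y_t)\,dW_t
\]
on the real line, and with the related question of whether $x\mapsto\E f(X^x_T)$ inherits the convexity of $f$. Hajek~\cite{Hajek} proved an increasing convex comparison when the larger coefficients are convex. For martingale diffusions, convexity of the diffusion coefficient is known to be superfluous. This was shown with stochastic flows by El Karoui, Jeanblanc and Shreve~\cite{EKJS}, with couplings and time changes by Hobson~\cite{Hobson} (see also~\cite{Lowther}), and with volatility time by Janson and Tysk~\cite{JT}. Schied and Stadje~\cite{SS} treated directionally convex payoffs depending on several instants. Ekstr\"om and Tysk~\cite{ET} handled nonlinear drifts in the term structure equation by a maximum principle.

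Jourdain and Pag\`es~\cite[Theorems 3.2 and 3.10]{JP} obtained the marginal and the directionally convex comparisons with a convex drift, for possibly degenerate coefficients which are Lipschitz in space and only measurable in time. They show that an Euler scheme with truncated noise propagates convexity when $\sigma^2$ is semi-convex, prove that this scheme converges, and remove the semi-convexity by a further approximation. Recently, Backhoff, Ley and Unterberger~\cite{BLU} gave an elementary proof of propagation of convexity in the driftless case. They use the resolvent equation for autonomous positive coefficients and reach general coefficients by approximation. They also sketch the driftless comparison.

Our aim is to prove the two theorems of~\cite{JP} by working on the equations themselves. The idea is easiest to see when $b=\beta=0$. Let $Z$ be an independent diffusion with coefficient $\sigma$, started from $Z_T=K$ and run backward in time. For a smooth function $\varphi$,
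\[
\frac{d}{dt}\,\E\,\varphi(X_t-Z_t)=\frac12\,\E\big[\big(\sigma^2(t,X_t)-\sigma^2(t,Z_t)\big)\varphi''(X_t-Z_t)\big].
\]
When $\varphi$ approaches the positive part, $\varphi''$ concentrates where the difference of the squares vanishes, and Lipschitz continuity is enough to make the right-hand side tend to $0$. For $Y$, the same computation has an additional non-negative term, due to $\vartheta^2\ge\sigma^2$. So, if $X_0$ is smaller than $Y_0$ in convex order,
\begin{equation}\label{eq:idea}
\E(X_T-K)^+=\E(X_0-Z_0)^+\le\E(Y_0-Z_0)^+\le\E(Y_T-K)^+ .
\end{equation}
A convex drift adds a term which is a mixture of call payoffs, and Gronwall's lemma absorbs it.

The equality in~\eqref{eq:idea} is not new. It is the put-call duality behind Dupire's equation, see Andreasen and Carr~\cite{AC}, and Jourdain~\cite{Jourdain} for a proof by stochastic flows with smooth coefficients. The work closest to our argument is that of Kolokoltsov~\cite{Kolokoltsov}, who relates this duality to propagation of convexity and computes the dual generator for smooth coefficients. That generator has jumps when the drift is convex but not affine, and our $Z$ is its diffusion part. Differentiating along a forward and a backward process is the usual device of Markov duality~\cite[Section 4.4]{EK}, and smoothing the positive part is in the spirit of Yamada and Watanabe~\cite{YW}. Our contribution is to test \emph{both} equations against the same $Z$ and to replace the jumps by a Gronwall estimate. The comparison then needs no prior convexity or regularity of $x\mapsto\E f(X^x_T)$. The passage from marginals to paths is a backward induction of the kind used for directionally convex functions in~\cite{ShSh,MeSh,SS,JP}, which we apply to the exact transition kernels.

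Section~\ref{sec:setting} fixes the framework and Section~\ref{sec:main} states the two theorems. The time reversal argument is carried out in Section~\ref{sec:reversal}, and the theorems are deduced from it in Section~\ref{sec:proofs}.

\paragraph{Notation}
\begin{itemize}
\item $u^+=\max(u,0)$, and $\|\cdot\|_\infty$ is the supremum norm.
\item $\R^m$ and $\mathcal C([0,T],\R)$ carry their pointwise partial orders, to which ``non-decreasing'' refers.
\item $\Delta_yf(x)=f(x+y)-f(x)$.
\item $C$ is a finite constant which may change from line to line.
\end{itemize}

\section{Convex orderings and one-dimensional diffusions}\label{sec:setting}

\begin{Definition}[Convex orderings]
For integrable real random variables $U$ and $V$, we write $U\cvx V$ (resp.\ $U\icv V$) if $\E f(U)\le\E f(V)$ in $\R\cup\{+\infty\}$ for all convex (resp.\ non-decreasing convex) $f:\R\to\R$.
\end{Definition}

We measure the failure of the increasing convex ordering by
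\[
\delta(U,V)=\sup_{K\in\R}\big(\E(U-K)^+-\E(V-K)^+\big).
\]
This quantity is finite, and it is non-negative, as one sees by letting $K\to+\infty$. The textbook characterization of the two orders~\cite[Section 1.5]{MS} reads
\begin{equation}\label{eq:char}
U\icv V\iff\delta(U,V)=0,\qquad\quad U\cvx V\iff\delta(U,V)=0\ \text{ and }\ \E U=\E V .
\end{equation}
Let $g$ be convex, $\ell$-Lipschitz and equal to $0$ on a half-line $(-\infty,z]$. Then $g(x)=\int(x-K)^+g''(dK)$, where $g''$ is a non-negative measure with mass at most $\ell$. Hence
\begin{equation}\label{eq:mix}
\E g(U)-\E g(V)\le\ell\,\delta(U,V).
\end{equation}

We call \emph{coefficient} a Borel function $a:[0,T]\times\R\to\R$ such that
\[
\Lip(a):=\sup_{t\in[0,T],\,x\ne y}\frac{|a(t,x)-a(t,y)|}{|x-y|}<+\infty\qquad\text{and}\qquad\sup_{t\in[0,T]}|a(t,0)|<+\infty .
\]
A coefficient is said to be convex (resp.\ affine) if $a(t,\cdot)$ is so for every $t$. Throughout, $b,\sigma,\beta,\vartheta$ are coefficients, $W$ is a Brownian motion independent of $(X_0,Y_0)$, and $X$, $Y$ are the strong solutions on $[0,T]$ to
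\begin{align}
X_t&=X_0+\int_0^tb(s,X_s)\,ds+\int_0^t\sigma(s,X_s)\,dW_s,\label{eq:X}\\
Y_t&=Y_0+\int_0^t\beta(s,Y_s)\,ds+\int_0^t\vartheta(s,Y_s)\,dW_s.\label{eq:Y}
\end{align}
We write $X^x$ for the solution to~\eqref{eq:X} with $X_0=x$. We use the Markov property and the usual moment bound (see e.g.~\cite[Proposition 7.2]{Pages18})
\begin{equation}\label{eq:mom}
\E\|X\|_\infty^p\le C(1+\E|X_0|^p),\qquad p\ge1 .
\end{equation}
We also use the monotonicity of the flow:
\begin{equation}\label{eq:mono}
x\le y\ \Longrightarrow\ X^x_t\le X^y_t\quad\text{a.s.}
\end{equation}
Indeed, $D=X^y-X^x$ solves $dD_t=D_t(\alpha_t\,dt+\gamma_t\,dW_t)$, where $\alpha$ and $\gamma$ are bounded difference quotients of $b$ and $\sigma$. So $D_t$ is $y-x$ times an exponential.

\section{Main results}\label{sec:main}

Both theorems are stated under one of the following assumptions.
\begin{itemize}
\item[$(\mathcal I)$] $\sigma^2\le\vartheta^2$, there is a convex coefficient $c$ with $b\le c\le\beta$, and $X_0\icv Y_0$.
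\item[$(\mathcal A)$] $\sigma^2\le\vartheta^2$, $b(t,x)=\beta(t,x)=\lambda(t)+\mu(t)x$ with $\lambda,\mu$ bounded and Borel, and $X_0\cvx Y_0$.
\end{itemize}
The assumptions of~\cite{JP} correspond to $0\le\sigma\le\vartheta$ and, in $(\mathcal I)$, to $c=b$ or $c=\beta$. Inserting an intermediate convex coefficient, as is done for diffusion coefficients in~\cite{Pages16}, lets us treat these two cases together. Note that $(\mathcal A)$ implies $(\mathcal I)$ with $c=b$.

\subsection{Ordering of the marginals and propagation of convexity}

\begin{Theorem}[see {\cite[Theorem 3.2]{JP}}]\label{thm:marg}
Let $X_0,Y_0\in L^1$.

\smallskip\noindent
$(a)$ Under $(\mathcal I)$, $X_T\icv Y_T$. Moreover, whenever $b$ is convex, $x\mapsto\E f(X^x_T)\in\R\cup\{+\infty\}$ is non-decreasing and convex for every non-decreasing convex $f:\R\to\R$.

\smallskip\noindent
$(b)$ Under $(\mathcal A)$, $X_T\cvx Y_T$. Moreover, whenever $b$ is affine, $x\mapsto\E f(X^x_T)\in\R\cup\{+\infty\}$ is convex for every convex $f:\R\to\R$.
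\end{Theorem}

The propagation statements involve only one equation, so they apply equally to~\eqref{eq:Y} when $\beta$ is convex or affine.

\subsection{Directionally convex functionals}

\begin{Definition}[Directional convexity]
A Borel function $f$ on $\R^m$ or on $\mathcal C([0,T],\R)$ is directionally convex if $\Delta_y\Delta_zf\ge0$ for all $y,z\ge0$, that is, if $\Delta_yf$ is non-decreasing for every $y\ge0$. It has growth of order $p$ if $|f(x)|\le C(1+\|x\|_\infty^p)$ for all $x$.
\end{Definition}

\begin{Theorem}[see {\cite[Theorem 3.10]{JP}}]\label{thm:path}
Let $p\in[1,+\infty)$ and $X_0,Y_0\in L^p$. Let $F:\mathcal C([0,T],\R)\to\R$ be continuous and directionally convex, with growth of order $p$.

\smallskip\noindent
$(a)$ Suppose that $F$ is non-decreasing. Under $(\mathcal I)$, $\E F(X)\le\E F(Y)$. Moreover, whenever $b$ is convex, $x\mapsto\E F(X^x)$ is non-decreasing and convex.

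\smallskip\noindent
$(b)$ Under $(\mathcal A)$, $\E F(X)\le\E F(Y)$. Moreover, whenever $b$ is affine, $x\mapsto\E F(X^x)$ is convex.
\end{Theorem}

\noindent{\bf Remarks.}
$\bullet$ In the displayed conclusions of~\cite[Theorem 3.10]{JP}, the symbols for the monotone and the non-monotone orders are interchanged. The headings and the proof there show that the above statement is the intended one. Monotonicity cannot be dropped in $(a)$: take $F(x)=-x(0)$, $X_0=0$ and $Y_0=1$.

\smallskip\noindent
$\bullet$ The paper~\cite{JP} also contains a necessary condition for the convex ordering of two-dimensional marginals, and ordering results for Euler schemes which are of numerical interest. These are separate statements, which we neither use nor reprove.

\section{Time reversal and ordering of call prices}\label{sec:reversal}

In this section $X_0,Y_0\in L^1$ and $c$ is a coefficient. Fix $\tau\in(0,T]$ and $K\in\R$. On a possibly enlarged space, let $B$ be a Brownian motion independent of $(X_0,Y_0,W)$, and define
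\[
\widehat Z_u=K-\int_0^uc(\tau-v,\widehat Z_v)\,dv+\int_0^u\sigma(\tau-v,\widehat Z_v)\,dB_v,\qquad Z_t=\widehat Z_{\tau-t},\qquad u,t\in[0,\tau].
\]
The process $Z$ is continuous and independent of $(X,Y)$. It satisfies $Z_\tau=K$ and $\E\|Z\|_\infty^2<+\infty$.

\subsection{A forward-backward It\^o formula}

The next lemma assumes no relation between the coefficients. It therefore also applies to $X$, with $(b,\sigma)$ in place of $(\beta,\vartheta)$.

\begin{Lemma}\label{lem:ito}
Let $\varphi:\R\to\R$ be $C^2$, with $\varphi''$ compactly supported. Set
\begin{align*}
A_r(y,z)&=\beta(r,y)\varphi'(y-z)+\tfrac12\vartheta^2(r,y)\varphi''(y-z),\\
A^*_r(y,z)&=c(r,z)\varphi'(y-z)+\tfrac12\sigma^2(r,z)\varphi''(y-z).
\end{align*}
Then, for every $t\in[0,\tau]$,
\[
\E\,\varphi(Y_t-Z_t)=\E\,\varphi(Y_0-Z_0)+\int_0^t\E\big[A_r(Y_r,Z_r)-A^*_r(Y_r,Z_r)\big]\,dr .
\]
\end{Lemma}

\noindent{\bf Proof.}
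The function $\varphi'$ is bounded, and $|y-z|\le C$ wherever $\varphi''(y-z)\ne0$. Hence $|A_r|+|A^*_r|\le C(1+|y|+z^2)$, and the integrable variable $C(1+\|Y\|_\infty+\|Z\|_\infty^2)$ dominates all the integrands evaluated along $(Y,Z)$ below.

Let $0\le s\le s'\le\tau$ and $y,z\in\R$. It\^o's formula, applied to $Y$ on $[s,s']$ and to $\widehat Z$ on $[\tau-s',\tau-s]$, gives
\begin{align*}
\E\,\varphi(Y_{s'}-z)-\E\,\varphi(Y_s-z)&=\int_s^{s'}\E A_r(Y_r,z)\,dr,\\
\E\,\varphi(y-Z_s)-\E\,\varphi(y-Z_{s'})&=\int_s^{s'}\E A^*_r(y,Z_r)\,dr .
\end{align*}
The stochastic integrals are centered, by the Burkholder--Davis--Gundy inequality and~\eqref{eq:mom}. By independence, we may substitute $z=Z_{s'}$ in the first line and $y=Y_s$ in the second. Subtracting, we get
\[
\E\,\varphi(Y_{s'}-Z_{s'})-\E\,\varphi(Y_s-Z_s)=\int_s^{s'}\E\big[A_r(Y_r,Z_{s'})-A^*_r(Y_s,Z_r)\big]\,dr .
\]
Sum this identity over a subdivision of $[0,t]$ and let the mesh go to $0$. The paths are continuous and, for each $r$, so are $A_r$ and $A^*_r$. Dominated convergence concludes the proof.\hfill$\Box$

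\subsection{Ordering of call prices}

\begin{Proposition}\label{prop:key}
Assume that $c$ is convex, $b\le c\le\beta$ and $\sigma^2\le\vartheta^2$. Then, with $L=\Lip(c)$,
\[
\delta(X_t,Y_t)\le e^{Lt}\,\delta(X_0,Y_0),\qquad t\in[0,T].
\]
\end{Proposition}

\noindent{\bf Proof.}
{\sc Step 1} (\emph{Two inequalities}). Let $\rho$ be a continuous probability density supported in $[0,1]$, and let $\varphi_n(u)=\int(u-v/n)^+\rho(v)\,dv$. Then $\varphi_n''(u)=n\rho(nu)$, so that
\begin{equation}\label{eq:phi}
0\le u^+-\varphi_n(u)\le\tfrac1n,\qquad 0\le\varphi_n'\le1,\qquad |u|\,\varphi_n''(u)\le\|\rho\|_\infty\mathbf 1_{\{0<u\le1/n\}},
\end{equation}
and $\varphi_n'(u)\to\mathbf 1_{\{u>0\}}$ for every $u$. Set
\[
G_n(t,x,z)=L\varphi_n(x-z)+\big(c(t,x)-c(t,z)\big)\varphi_n'(x-z)+\tfrac12\big(\sigma^2(t,x)-\sigma^2(t,z)\big)\varphi_n''(x-z).
\]
By Lemma~\ref{lem:ito}, the functions $e^{Lt}\E\,\varphi_n(X_t-Z_t)$ and $e^{Lt}\E\,\varphi_n(Y_t-Z_t)$ are absolutely continuous, with explicit derivatives. Since $\varphi_n',\varphi_n''\ge0$, $b\le c\le\beta$ and $\sigma^2\le\vartheta^2$, integrating these derivatives over $[0,\tau]$ yields
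\begin{align}
e^{L\tau}\,\E\,\varphi_n(X_\tau-K)&\le\E\,\varphi_n(X_0-Z_0)+\int_0^\tau e^{Lt}\,\E\,G_n(t,X_t,Z_t)\,dt,\label{eq:upX}\\
e^{L\tau}\,\E\,\varphi_n(Y_\tau-K)&\ge\E\,\varphi_n(Y_0-Z_0)+\int_0^\tau e^{Lt}\,\E\,G_n(t,Y_t,Z_t)\,dt.\label{eq:lowY}
\end{align}

\noindent{\sc Step 2} (\emph{The diffusion term vanishes}). We have $|\sigma^2(t,x)-\sigma^2(t,z)|\le C(1+|x|+|z|)\,|x-z|$. By~\eqref{eq:phi}, the last term of $G_n$ is therefore bounded in absolute value by $C(1+|x|+|z|)\mathbf 1_{\{0<x-z\le1/n\}}$, which tends to $0$ at every point. Thus $|G_n|\le C(1+|x|+|z|)$ uniformly in $n$, and $G_n$ converges pointwise to
\[
G(t,x,z)=\big(h_t(x)-h_t(z)\big)\mathbf 1_{\{x>z\}},\qquad\text{where }h_t(x)=c(t,x)+Lx .
\]
Subtract~\eqref{eq:lowY} from~\eqref{eq:upX} and let $n\to+\infty$. By dominated convergence,
\begin{multline}\label{eq:diff}
e^{L\tau}\big(\E(X_\tau-K)^+-\E(Y_\tau-K)^+\big)\le\E\big[(X_0-Z_0)^+-(Y_0-Z_0)^+\big]\\
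+\int_0^\tau e^{Lt}\,\E\big[G(t,X_t,Z_t)-G(t,Y_t,Z_t)\big]\,dt .
\end{multline}

\noindent{\sc Step 3} (\emph{Gronwall's lemma}). Let $\delta_t=\delta(X_t,Y_t)$. This function is continuous, because $|\delta_t-\delta_s|\le\E|X_t-X_s|+\E|Y_t-Y_s|$. The function $h_t$ is non-decreasing, convex and $2L$-Lipschitz. Hence $G(t,\cdot,z)=(h_t-h_t(z))^+$ is convex, $2L$-Lipschitz and equal to $0$ on $(-\infty,z]$. Conditioning on $Z$ and using~\eqref{eq:mix}, we bound the right-hand side of~\eqref{eq:diff} by $\delta_0+2L\int_0^\tau e^{Lt}\delta_t\,dt$. This bound does not depend on $K$, so
\[
e^{L\tau}\delta_\tau\le\delta_0+2L\int_0^\tau e^{Lt}\delta_t\,dt,\qquad\tau\in[0,T].
\]
Gronwall's lemma gives $e^{L\tau}\delta_\tau\le e^{2L\tau}\delta_0$.\hfill$\Box$

\medskip\noindent{\bf Remark.} The factor $e^{Lt}$ is attained when $b=c=\beta=Lx$ and $\sigma=\vartheta=0$.

\section{Proofs of the main results}\label{sec:proofs}

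\noindent{\bf Proof of Theorem~\ref{thm:marg}.}
Under $(\mathcal I)$, $\delta(X_0,Y_0)=0$. Proposition~\ref{prop:key} gives $\delta(X_T,Y_T)=0$, that is, $X_T\icv Y_T$. Under $(\mathcal A)$, in addition, $\E X_t$ and $\E Y_t$ both solve $m(t)=\E X_0+\int_0^t(\lambda(s)+\mu(s)m(s))\,ds$. So $\E X_T=\E Y_T$, and $X_T\cvx Y_T$ by~\eqref{eq:char}.

As observed in~\cite{JP}, propagation is a special case of the ordering. Take $(\beta,\vartheta)=(b,\sigma)$ and $c=b$. For $x,y\in\R$ and $\alpha\in(0,1)$, let $X_0=\alpha x+(1-\alpha)y$, and let $Y_0$ equal $x$ with probability $\alpha$ and $y$ otherwise. Then $X_0\cvx Y_0$, and the ordering at time $T$ reads
\[
\E f\big(X_T^{\alpha x+(1-\alpha)y}\big)\le\alpha\,\E f(X^x_T)+(1-\alpha)\,\E f(X^y_T).
\]
The monotonicity in $(a)$ follows from~\eqref{eq:mono}.\hfill$\Box$

\bigskip
\noindent{\bf Proof of Theorem~\ref{thm:path}.}
We treat both cases together. In case $(b)$, we take $c=b$ and omit the words in square brackets.

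Let $\mathcal D_k$ be the set of directionally convex [and non-decreasing] functions on $\R^{k+1}$ with growth of order $p$. If $f\in\mathcal D_k$ and $w\in\R^k$, then $f(w,\cdot)$ is midpoint convex and locally bounded, hence convex by Jensen's classical theorem~\cite{Jensen}.

Fix $m\ge1$ and set $t_k=kT/m$. For $1\le k\le m$, let $U^x_k$ be the value at time $t_k$ of the diffusion with coefficients $(c,\sigma)$ started from $x$ at time $t_{k-1}$. For $f\in\mathcal D_k$ and $w=(w_0,\dots,w_{k-1})$, set
\[
R_kf(w)=\E f\big(w,U_k^{w_{k-1}}\big).
\]
Define $P_kf$ and $Q_kf$ in the same way, with $(b,\sigma)$ and $(\beta,\vartheta)$ respectively in place of $(c,\sigma)$. Theorem~\ref{thm:marg}, applied twice on $[t_{k-1},t_k]$ with the test function $f(w,\cdot)$ and the common starting point $w_{k-1}$, gives
\begin{equation}\label{eq:sandwich}
P_kf\le R_kf\le Q_kf,\qquad f\in\mathcal D_k .
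\end{equation}

\noindent{\sc Step 1} (\emph{$R_k$ maps $\mathcal D_k$ into $\mathcal D_{k-1}$}). Let $f\in\mathcal D_k$ and $g(w,x)=\E f(w,U^x_k)$. We have $R_kf(w)=g(w,w_{k-1})$, and $w\mapsto(w,w_{k-1})$ is linear and order preserving. So it is enough to prove that $g\in\mathcal D_k$. The function $g$ is Borel and has growth of order $p$ by~\eqref{eq:mom} [and it is non-decreasing by~\eqref{eq:mono}].

It remains to show that $\Delta_y\Delta_zg\ge0$ for $y,z\ge0$. The difference operators commute, and $\Delta_{y+y'}g=(\Delta_yg)(\cdot+y')+\Delta_{y'}g$. We may therefore assume that each of $y$ and $z$ belongs to $\R_+^k\times\{0\}$ or to $\{0\}\times\R_+$.
\begin{itemize}
\item If one of them, say $y$, belongs to $\R_+^k\times\{0\}$, then $\Delta_yg(w,x)=\E(\Delta_yf)(w,U^x_k)$. This is non-decreasing in $(w,x)$, by~\eqref{eq:mono} and because $\Delta_yf$ is non-decreasing.
\item If both belong to $\{0\}\times\R_+$, the inequality follows from the convexity of $g(w,\cdot)$, which is the propagation statement of Theorem~\ref{thm:marg}.
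\end{itemize}

\noindent{\sc Step 2} (\emph{Backward induction}). As in~\cite{Pages16,JP}, let $i_m(x_0,\dots,x_m)$ be the piecewise affine path with value $x_k$ at $t_k$. The map $i_m$ is linear, order preserving and isometric for the supremum norms, so $f_m:=F\circ i_m\in\mathcal D_m$. By Step 1, we may define $f_{k-1}=R_kf_k\in\mathcal D_{k-1}$ for $k=m,\dots,1$. The Markov property and~\eqref{eq:sandwich} give
\[
\E f_k(X_{t_0},\dots,X_{t_k})=\E\,(P_kf_k)(X_{t_0},\dots,X_{t_{k-1}})\le\E f_{k-1}(X_{t_0},\dots,X_{t_{k-1}}),
\]
and the reverse inequality holds for $Y$, with $Q_k$ in place of $P_k$. Since $f_0$ is convex [and non-decreasing],
\[
\E f_m(X_{t_0},\dots,X_{t_m})\le\E f_0(X_0)\le\E f_0(Y_0)\le\E f_m(Y_{t_0},\dots,Y_{t_m}).
\]
As $m\to+\infty$, $i_m(X_{t_0},\dots,X_{t_m})$ converges uniformly to $X$ and its norm is at most $\|X\|_\infty$. The same holds for $Y$. By~\eqref{eq:mom} and dominated convergence, $\E F(X)\le\E F(Y)$.

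Finally, if $b$ is convex in case $(a)$ or affine in case $(b)$, take $(\beta,\vartheta)=(b,\sigma)$ and $c=b$. Then $R_k=P_k$, so $f_0(x)=\E f_m(X^x_{t_0},\dots,X^x_{t_m})$. Thus $x\mapsto\E F(X^x)$ is a pointwise limit of convex [and non-decreasing] functions.\hfill$\Box$

\end{document}
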